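\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\hw}{\hat w}

\begin{document}

\title[Cubature with an optimal number of paths]{Cubature on Wiener space with an optimal number of paths, and an application to McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubature formula on Wiener space replaces Brownian motion by $n$ weighted paths that do not depend on the equation to be solved. The error bound for the usual cubature trees is only logarithmic in $n$. We determine the best possible exponent. For uniformly elliptic equations in $\R^d$ with Gevrey coefficients, and test functions with $k$ bounded derivatives, we construct a sparse tree with signed weights whose error is $O(n^{-k/d+\delta})$, for any $\delta>0$. No rule with $n$ nodes has a better exponent, even if it is tailored to the equation.

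Without ellipticity the optimal exponent is $\min(k/d,1/2)$. Even for analytic coefficients and arbitrarily large $k$, no choice of paths, deterministic or random, then improves on the Monte Carlo exponent. As an application, we solve elliptic McKean-Vlasov equations deterministically, with the optimal exponent in the number of ODEs.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $[0,1]$ the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=\sum_{i=0}^dV_i(t,X_t)\circ dB^i_t,\qquad X_0=x\in\R^d,
\end{equation}
and its McKean-Vlasov counterpart
\begin{equation}\label{MKV}
dX_t=\sum_{i=0}^dV_i\big(t,X_t,\E\varphi(X_t)\big)\circ dB^i_t,\qquad X_0=x.
\end{equation}
Here $(B^1,\dots,B^d)$ is a Brownian motion, $B^0_t=t$, and $\varphi$ takes values in a Euclidean space. Any other finite horizon reduces to this one by scaling.

By a \emph{cubature formula with $n$ paths} we mean a measure $\Q=\sum_{j=1}^n\Lambda_j\delta_{\omega_j}$, where the $\Lambda_j$ are real numbers and the $\omega_j:[0,1]\to\R^d$ are continuous paths of bounded variation. Let $X(\omega)$ solve the ODE obtained from \eqref{SDE} by putting $\omega$ in place of the Brownian motion. The error of the formula on a test function $\phi$ is
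\[
\err(\Q;V,\phi)=\sup_{x\in\R^d}\Big|\E\phi(X_1)-\sum_{j=1}^n\Lambda_j\phi\big(X_1(\omega_j)\big)\Big|.
\]
The paths and weights are fixed before $V$ and $\phi$ are known. We ask how small this error can be made with $n$ paths.

\medskip
\textbf{The size of a cubature tree.} The method of Kusuoka \cite{Ku} and Lyons and Victoir \cite{LV} repeats a formula of degree $m$ over $N$ time steps. Chaudru de Raynal and Garcia Trillos \cite{CG} extended it to \eqref{MKV} and to the associated backward equation, and Crisan and McMurray \cite{CM} treated \eqref{MKV} under a strong H\"ormander condition. The forward error is of order $N^{-(m-1)/2}$, but the number of paths is exponential in $N$. In terms of $n$ the bound is therefore $(\log n)^{-(m-1)/2}$. This growth, together with the growth in the dimension, is the limitation singled out in \cite[Section 4.2]{CG}.

We show that the first growth can be removed. In the elliptic case one explicit formula serves all equations at once, and its exponent is that of the best rule designed for a single one. For smooth test functions every algebraic order $n^{-r}$ is reached. We also show that this is impossible without ellipticity. The distinction cannot be seen from the order in $N$, which for smooth data is the same in both cases.

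\medskip
\textbf{Earlier work.} The known remedies for the size of the tree are of two kinds. Some sample the tree at random \cite{CL}. The others use the equation. They include the recombination of Litterer and Lyons \cite{LL}, which remains the standard tool (see \cite{KZS} for a recent use), and projections on spatial grids \cite{ChG,MRY}. Near-optimal deterministic algorithms for parabolic equations with variable potential or drift are given in \cite{PWW,PR}. They combine a perturbation series with sparse grids and sample the coefficients, so they do not produce a set of paths. For general Lipschitz functionals of the whole path, deterministic rules cannot beat logarithmic rates \cite{CDMR}. To our knowledge, no fixed family of paths was known to have an exponent larger than $1/2$ uniformly over a general class of nonlinear elliptic equations.

Our construction borrows several ideas. The closest precedent is the work of Alfonsi and Bally \cite{AB}, who raise the order of a scheme by signed combinations of its products on nested grids and evaluate them by Monte Carlo. The identity \eqref{rule} below is a discrete parametrix formula. Such identities are used to reduce the error of weighted pseudorandom generators in \cite{CDRST,PV}. Passing from a weak error to total variation by regularization is classical, see \cite{BCP}. The lower bound without ellipticity uses a rank argument that goes back to Welch \cite{We}; a related one is applied to quadrature in \cite{Vy}.

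\medskip
\textbf{Assumptions.} Fix $s>1$ and $K\ge1$, and write $\sigma=[V_1,\dots,V_d]$.
\begin{description}
\item[(G)] $|\p^\alpha V_i|\le K^{|\alpha|+1}(|\alpha|!)^s$ for $0\le i\le d$ and all derivatives $\p^\alpha$ in $(t,x)$, including $\alpha=0$.
\item[(G$_M$)] The same bound holds for all derivatives in $x$, and the derivatives in $(t,x)$ of order at most $M$ are bounded by $K$.
\item[(E)] $|\sigma(t,x)z|\ge|z|/K$ for all $t,x,z$.
\item[(MV)] In \eqref{MKV}, $\varphi$ and the $V_i(t,x,w)$ are bounded, with bounded derivatives of all orders. The bound in \textbf{(G)} for derivatives in $x$, and \textbf{(E)}, hold uniformly in $w$.
\end{description}
Assumption \textbf{(G)} covers bounded fields that are analytic in a strip, as well as suitable bump functions. It implies \textbf{(G$_M$)} with a larger $K$.

\medskip
\textbf{Objectives and organization of this paper.} Section \ref{S:algo} describes the algorithms and Section \ref{S:main} states the results. Section \ref{S:prel} collects two classical facts. The sparse tree is analyzed in Section \ref{S:proof}, using one-step estimates that are proved in Section \ref{S:tools}. Section \ref{S:last} contains the lower bounds, the degenerate case and the McKean-Vlasov case.

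\medskip
\textbf{Notations.} We set $\|f\|_k=\max_{|\alpha|\le k}\|\p^\alpha f\|_\infty$. Operators act on bounded continuous functions, and $\|\cdot\|$ is the operator norm for the supremum norm. For an interval $I=[t,t']$, we write $P_If(x)=\E[f(X_{t'})\,|\,X_t=x]$. Thus $P_{I\cup I'}=P_IP_{I'}$ when $I'$ follows $I$.

\section{Algorithm}\label{S:algo}

Fix integers $k\ge1$ and $m\ge6$, and let $q=4m+4$.

\medskip
\textbf{Cubature for the Brownian bridge.} For a piecewise linear path $\beta:[0,1]\to\R^d$, let $S(\beta)$ be the vector of iterated integrals over $[0,1]$ of $u\mapsto(u,\beta(u))$ of length at most $2q$, the empty one included. Let $W$ be a Brownian motion. The bridge $\beta^\circ_u=W_u-uW_1$ is independent of $W_1$. Define $S(\beta^\circ)$ as the limit, in every $L^p$, along dyadic piecewise linear interpolations. The limit exists because it does for $W$ and $d\beta^\circ=dW-W_1du$.

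Call $\beta$ a loop if $\beta(0)=\beta(1)=0$. The span of the vectors $S(\beta)$, over piecewise linear loops, is finite dimensional and hence closed. So it contains $\E S(\beta^\circ)$. We fix piecewise linear loops $\beta_1,\dots,\beta_\kappa$ and real weights $\lambda_1,\dots,\lambda_\kappa$, depending only on $d$ and $m$, such that
\begin{equation}\label{bridge}
\sum_{j=1}^\kappa\lambda_jS(\beta_j)=\E S(\beta^\circ).
\end{equation}

\textbf{Blocks.} Fix a cutoff $0\le\chi\le1$ of Gevrey order $s$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $I=[t,t+\tau]$ with $0<\tau\le1/e$, set
\[
R_I=\log(1/\tau),\qquad \gamma_I(g)=(2\pi)^{-d/2}e^{-|g|^2/2}\chi(g/R_I),\quad g\in\R^d.
\]
Let $\Phi_{I,j}(x,g)$ be the value at time $t+\tau$ of the ODE started from $x$ at time $t$ and driven by
\[
\omega(t+\tau u)-\omega(t)=\sqrt\tau\,\big(ug+\beta_j(u)\big),\qquad u\in[0,1].
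\]
The \emph{block} on $I$ and its discretization with mesh $\rho\in(0,1]$ are
\[
Q_If(x)=\sum_{j=1}^\kappa\lambda_j\int f\big(\Phi_{I,j}(x,g)\big)\gamma_I(g)\,dg,\qquad
Q^\rho_If(x)=\sum_{j=1}^\kappa\lambda_j\,\rho^d\!\sum_{g\in\rho\mathbb Z^d}f\big(\Phi_{I,j}(x,g)\big)\gamma_I(g).
\]
We put $P_\emptyset=Q_\emptyset=\mathrm{Id}$ and $E_I=P_I-Q_I$. The operator $Q_I^\rho$ is a cubature formula on $I$ with at most $\kappa(5R_I/\rho)^d$ paths. A product of such operators over a partition of $[0,1]$, in chronological order, is a cubature formula: the paths are concatenated and the weights multiplied.

\subsection{Main idea}

The construction rests on three observations.
\begin{enumerate}
\item The endpoint of the path has a density. Under ellipticity this makes a block accurate in total variation: $\|E_I\|\le|I|^m$. No derivative is lost, so errors made on different intervals multiply.
\item We may therefore refine the time grid in a few places at a time, and discard any term that contains too many small factors. This reaches an accuracy of about $N^{-mN}$ with $N^{O(N)}$ products of $O(N)$ blocks, where the implied constants do not depend on $m$.
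\item The output of a block is a Gevrey function. So each Gaussian variable needs, on average, only $N^{O(1)}$ nodes. The exception is the last one, which acts on $\phi$ itself and produces the exponent $k/d$.
\end{enumerate}

\subsection{Algorithms}

Let $N\ge3$ be an integer. An \emph{interval of level} $\ell\ge1$ is a union of at most $N$ consecutive cells of the uniform grid of mesh $N^{-\ell-1}$. Each such cell is in turn an interval of level $\ell+1$. If $I$ has level $\ell$ and cells $c_1,c_2,\dots$, we write $I_{<i}$, $I_{>i}$ and $I_{\ge i}$ for the corresponding unions of cells, and
\[
D_{I,i}=Q_{c_i}Q_{I_{>i}}-Q_{I_{\ge i}}.
\]
The sum $\sum_iP_{I_{<i}}(P_{c_i}Q_{I_{>i}}-Q_{I_{\ge i}})$ telescopes to $P_I-Q_I$. Substituting $P=Q+E$ gives
\begin{equation}\label{rule}
E_I=\sum_i\Big(Q_{I_{<i}}D_{I,i}+Q_{I_{<i}}E_{c_i}Q_{I_{>i}}+E_{I_{<i}}D_{I,i}+E_{I_{<i}}E_{c_i}Q_{I_{>i}}\Big).
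\end{equation}
We regard products of the letters $Q$, $D$, $E$ as formal words. Each letter carries a level. On the right of \eqref{rule}, $E_{c_i}$ has level $\ell+1$ and all other letters have level $\ell$. The \emph{weight} of a word is the sum of the levels of its letters $D$ and $E$. Words containing $E_\emptyset=0$ are dropped.

\begin{algo}[The sparse tree $\mathcal T(k,m,N)$]\label{A1}\leavevmode
\begin{enumerate}[1.]
\item Split $[0,1]$ into $N$ equal intervals $J_1,\dots,J_N$, of level $1$. Expand
\[
P_{[0,1]}=(Q_{J_1}+E_{J_1})\cdots(Q_{J_N}+E_{J_N})
\]
into $2^N$ words.
\item Discard a word if its weight exceeds $N$. Keep it if its weight is at most $N$ and it has no letter $E$. Otherwise rewrite its first $E$ by \eqref{rule}, and apply this step to each resulting word.
\item In the kept words, expand each $D$ and delete the empty blocks. This gives a sum of products $\pm Q_{I_1}\cdots Q_{I_p}$, where $I_1,\dots,I_p$ is a partition of $[0,1]$.
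\item In each product, replace $Q_{I_j}$ by $Q_{I_j}^{\rho_j}$, where
\[
\rho_j=N^{-s-1}\min\big(1,\sqrt{|I_{j+1}|/|I_j|}\big)\quad(j<p),\qquad \rho_p=N^{-mN/k}.
\]
\end{enumerate}
\end{algo}

The resulting formula does not depend on $V$, $\phi$, $x$ or $K$. It is used on $[0,t]$, $t\le1$, by replacing each path $\omega$ with $\sqrt t\,\omega(\cdot/t)$.

For \eqref{MKV} we need a smooth interpolation in time. Let $L\ge M$ be integers, and let $\vartheta$ be a smooth function supported in $[-1,1]$ whose integer translates sum to $1$. For values $y=(y_0,\dots,y_L)$ at the nodes $i/L$, set
\[
\Pi_Ly(t)=\sum_{i=0}^L\vartheta(Lt-i)\pi_i(t),
\]
where the polynomial $\pi_i$ interpolates $y$ at the $M+1$ nodes nearest to $i/L$.

\begin{algo}[McKean-Vlasov equation]\label{A2}\leavevmode
\begin{enumerate}[1.]
\item Set $\hw^0=0$.
\item Given $\hw^j$, consider \eqref{SDE} with fields $V_i(t,\cdot,\hw^j(t))$. Set $y_0=\varphi(x)$. For $1\le i\le L$, let $y_i$ be the value given by a sparse tree on $[0,i/L]$ for the test function $\varphi$. Set $\hw^{j+1}=\Pi_Ly$.
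\item After $\lceil M\log_2L\rceil$ iterations, run a sparse tree on $[0,1]$ with the last iterate. Return $\hat\mu=\sum_j\Lambda_j\delta_{X_1(\omega_j)}$.
\end{enumerate}
\end{algo}

\section{Main Results}\label{S:main}

\textbf{The optimal exponents.} Let $e_n$ be the infimum, over all cubature formulas $\Q$ with at most $n$ paths, of
\[
\sup\big\{\err(\Q;V,\phi):\ V\text{ satisfies \textbf{(G)}},\ \|\phi\|_k\le1\big\}.
\]
Let $e_n^{\rm ell}$ be the same quantity when $V$ must also satisfy \textbf{(E)}.

\begin{theorem}\label{T:exp}
For all integers $d,k\ge1$ and all $s>1$, $K\ge1$,
\[
e_n^{\rm ell}=n^{-k/d+o(1)}\qquad\text{and}\qquad e_n=n^{-\min(k/d,\,1/2)+o(1)}\qquad\text{as }n\to\infty.
\]
\end{theorem}

\textbf{Convergence of the sparse tree.} The elliptic upper bound is constructive and needs only finite smoothness in time.

\begin{theorem}\label{T:tree}
Let $k\ge1$ and $\delta>0$. There are an integer $M$ and formulas $\Q_n$, $n\ge2$, depending only on $d,s,k,\delta$ and given for large $n$ by Algorithm \ref{A1}, with the following properties. The formula $\Q_n$ has at most $n$ paths, each piecewise linear with $O(\log n)$ pieces, and $\sum_j|\Lambda_j|=O(n^\delta)$. Under \textbf{(G$_M$)} and \textbf{(E)},
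\[
\err(\Q_n;V,\phi)\le Cn^{-k/d+\delta}\|\phi\|_k,
\]
where $C$ depends only on $d,s,k,\delta,K$.
\end{theorem}

By mollification, the case $k=1$ covers bounded Lipschitz test functions.

\medskip
\textbf{A barrier for degenerate equations.} The next statement covers random formulas, and in particular randomized quasi-Monte Carlo sampling of the driving path.

\begin{theorem}\label{T:barrier}
Let $n\ge2$ and let $\Q$ be a random cubature formula with at most $n$ paths. There are fields $V$, depending on time only and satisfying \textbf{(G)} with $s=K=1$, and a function $\phi$ with $\|\phi\|_k\le1$, such that
\[
\big(\E\,\err(\Q;V,\phi)^2\big)^{1/2}\ge n^{-1/2}\exp\big(-Ck\sqrt{\log n}\big).
\]
The constant $C$ is absolute.
\end{theorem}

\textbf{McKean-Vlasov equations.}

\begin{corollary}\label{C:mkv}
Assume \textbf{(MV)} and let $\mu$ be the law of $X_1$ in \eqref{MKV}. Let $k\ge1$ and $\delta>0$. For large $n$ and suitable parameters, Algorithm \ref{A2} solves at most $n$ ODEs, along paths that do not depend on the data, and
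\[
\sup_{\|\phi\|_k\le1}|\langle\mu-\hat\mu,\phi\rangle|\le Cn^{-k/d+\delta}.
\]
For every signed measure with at most $n$ atoms in place of $\hat\mu$, the left-hand side is at least $cn^{-k/d}$. The constants $C,c>0$ do not depend on $n$.
\end{corollary}

\begin{remark}
These results concern exponents, and the constants in our proofs are large. The weights of the sparse tree are signed, whereas those of \cite{LV} are positive. We do not know whether the exponent $k/d$ can be reached with positive weights, or for fields that are only $C_b^\infty$. We treat neither the hypoelliptic case nor the backward equation of \cite{CG}. The lower bounds hold for all real weights. In particular, the dependence of the exponent on $d$ cannot be removed.
\end{remark}

\section{Preliminaries}\label{S:prel}

\textbf{Gevrey calculus.} Say that a map $F$ has \emph{Gevrey constant} $A$ if $|\p^\alpha F|\le A^{|\alpha|}(|\alpha|!)^s$ for all $|\alpha|\ge1$. We use the following classical facts \cite{Ko1,Ko2}.

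\begin{lemma}\label{L:gev}
Each of the following has a Gevrey constant depending only on $A$, $s$ and the dimensions:
\begin{enumerate}[(i)]
\item the composition of two maps with Gevrey constant $A$, and the product of two such functions bounded by $A$;
\item the inverse of a diffeomorphism $F$ with Gevrey constant $A$ and $|(DF)^{-1}|\le A$;
\item the map $(y(0),v)\mapsto y(1)$ for the equation $\dot y=F(u,y,v)$, when $F$ is piecewise continuous in $u$ and has Gevrey constant $A$ in $(y,v)$.
\end{enumerate}
\end{lemma}

The uniformity of the constants can be read from the analytic case. To bound derivatives of order $\nu$, put $a=\nu^{s-1}$. Then $(j!)^s\le j!\,a^{j-1}$ for $1\le j\le\nu$, so the rescaled map $aF(\cdot/a)$ satisfies analytic bounds up to order $\nu$. Composition, inversion and flows commute with this rescaling. Cauchy's method of majorants then gives the bound $C^\nu\nu!\,a^{\nu-1}$, which is at most $(C')^\nu(\nu!)^s$. Products follow from the Leibniz rule.

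\medskip
\textbf{The trapezoidal rule.} Let $F$ be supported in $[-2R,2R]^d$ with $R\ge1$, and let $\rho\le1$ and $\nu\ge1$. Then
\begin{equation}\label{trap}
\Big|\rho^d\sum_{g\in\rho\mathbb Z^d}F(g)-\int F\Big|\le d(5R)^d\rho^\nu\max_i\|\p_i^\nu F\|_\infty.
\end{equation}
Indeed, in dimension one the Euler-Maclaurin formula bounds the error by $\rho^\nu\int|F^{(\nu)}|$, since the $\nu$-th Bernoulli polynomial is bounded by $\nu!$ on $[0,1]$. In general, replace the $d$ integrals by sums one at a time.

\section{Proof of Theorem \ref{T:tree}}\label{S:proof}

In this section and the next, constants may depend on $d,s,K,k,m$, and so may the meaning of ``$N$ large''. We use Lemmas \ref{L:tv} and \ref{L:quad}, proved in Section \ref{S:tools}. The first claim is purely combinatorial.

\begin{claim}\label{c:shape}
Step 2 of Algorithm \ref{A1} ends with at most $2^N(4N)^{2N}$ words, kept or discarded, each of at most $5N$ letters. For $N$ large, Step 3 produces at most $N^{3N}$ products, and each of them satisfies
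\begin{equation}\label{shape}
p\le6N,\qquad N^{-N-1}\le|I_j|\le N^{-1},\qquad \prod_{j<p}\max\Big(1,\frac{|I_j|}{|I_{j+1}|}\Big)\le N^{8N}.
\end{equation}
\end{claim}

\begin{proof}
The four terms of \eqref{rule} increase the weight by $0$, $1$, $\ell$ and $\ell+1$, and the first one adds a letter $D$. So every rewriting strictly increases the sum of the weight and the number of letters $D$. For a word that is rewritten, this sum lies between $1$ and $2N$. Hence each branch undergoes at most $2N$ rewritings. Each rewriting creates at most $4N$ words and adds at most two letters. This proves the first assertion.

A kept word has at most $N$ letters $D$, so it gives at most $2^N$ products of at most $6N$ blocks. For $N$ large, $4^N(4N)^{2N}\le N^{3N}$. Give the blocks arising from a letter $D$ the level of that letter. All levels in a kept word are at most $N$, and a nonempty block of level $\ell$ has length in $[N^{-\ell-1},N^{-\ell}]$. This gives the first two bounds in \eqref{shape}.

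For the third, consider the upward variation $\sum_j(\ell_{j+1}-\ell_j)_+$ of the sequence of levels of a word. It is zero at Step 1. A rewriting replaces $\ell$ by $(\ell,\ell)$ or by $(\ell,\ell+1,\ell)$, so it adds at most $1$. Duplicating or deleting entries does not increase it. It is therefore at most $2N$ in each product. Since $|I_j|/|I_{j+1}|\le N^{\ell_{j+1}-\ell_j+1}$, the last bound follows.
\end{proof}

Let $G$ be the sum of the kept words, and let $\hat G$ be the operator obtained from it by Step 4.

\begin{claim}\label{c:trunc}
For $N$ large, $\|P_{[0,1]}-G\|\le N^{(3-m)N}$.
\end{claim}

\begin{proof}
Let $I$ have level $\ell$, so that $|I|\le N^{-\ell}$. Lemma \ref{L:tv} gives $\|E_I\|\le N^{-m\ell}$ and $\|Q_I\|\le2$. Moreover
\[
D_{I,i}=-E_{c_i}Q_{I_{>i}}-P_{c_i}E_{I_{>i}}+E_{I_{\ge i}},
\]
so $\|D_{I,i}\|\le4N^{-m\ell}$. A discarded word thus has norm at most $4^{5N}N^{-mN}$. Each rewriting is an identity between operators, so $P_{[0,1]}-G$ is the sum of the discarded words. Its norm is at most $2^N(4N)^{2N}4^{5N}N^{-mN}$.
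\end{proof}

\begin{claim}\label{c:disc}
For $N$ large, $\|(G-\hat G)\phi\|_\infty\le N^{(4-m)N}\|\phi\|_k$.
\end{claim}

\begin{proof}
Take one product, and write $Q_j=Q_{I_j}$ and $\hat Q_j=Q_{I_j}^{\rho_j}$. Then
\[
Q_1\cdots Q_p\phi-\hat Q_1\cdots\hat Q_p\phi=\sum_{j=1}^p\hat Q_1\cdots\hat Q_{j-1}(Q_j-\hat Q_j)Q_{j+1}\cdots Q_p\phi.
\]
The factor to the right of the difference is an exact block when $j<p$. We have $\|Q_j\|\le2$ and $\|\hat Q_j\|\le2^d\sum_i|\lambda_i|$. By \eqref{shape}, $R_{I_j}\le N^2$. For $j<p$, estimate \eqref{quad2} with $\nu=mN$ gives
\[
\|(Q_j-\hat Q_j)Q_{j+1}\|\le CN^{4d}\big(C(mN)^sN^{-s-1}\big)^{mN}\le C^NN^{-mN}.
\]
For $j=p$, estimate \eqref{quad1} gives $\|(Q_p-\hat Q_p)\phi\|_\infty\le CN^{2d}N^{-mN}\|\phi\|_k$. The error on one product is therefore at most $C^NN^{-mN}\|\phi\|_k$. There are at most $N^{3N}$ products.
\end{proof}

\begin{claim}\label{c:size}
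Let $c_0=9+(6s+22)d$. For $N$ large, $\mathcal T(k,m,N)$ has at most $N^{(c_0+md/k)N}$ paths, and $\sum_j|\Lambda_j|\le N^{4N}$.
\end{claim}

\begin{proof}
Take $N\ge5^d\kappa$. By \eqref{shape}, the number of paths in one product is at most
\[
\prod_{j=1}^p\kappa\Big(\frac{5R_{I_j}}{\rho_j}\Big)^d\le\big(N^{1+(s+3)d}\big)^{6N}\,N^{4dN}\,N^{mNd/k}.
\]
The absolute values of its weights sum to at most $C^N$. Multiply both bounds by $N^{3N}$.
\end{proof}

We can now conclude. By Claims \ref{c:trunc} and \ref{c:disc}, the error of $\mathcal T(k,m,N)$ is at most $N^{(5-m)N}\|\phi\|_k$ for $N$ large. Since $c_0$ does not depend on $m$, we can choose $m$ such that
\[
\frac{m-5}{c_0+md/k}>\frac kd-\delta\qquad\text{and}\qquad\frac4{c_0+md/k}\le\delta.
\]
Let $\Q_n=\mathcal T(k,m,N)$, where $N$ is the largest integer with $N^{(c_0+md/k)N}\le n$. We have $(N+1)^{N+1}\le e(N+1)N^N$ and $N=O(\log n)$. So $N^{(c_0+md/k)N}$ is within a power of $\log n$ of $n$, and all the assertions follow for large $n$. The threshold in Claim \ref{c:size} does not depend on $K$. Below it, take for $\Q_n$ any single linear path with weight one. Finitely many values of $n$ only affect the constant $C$. \qed

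\section{Mathematical tools}\label{S:tools}

\subsection{One-step estimates}

There are an integer $M$, depending only on $d$ and $m$, and constants $\tau_0,C>0$ such that, under \textbf{(G$_M$)} and \textbf{(E)}, the following holds for all intervals $I,I'$ of length in $(0,\tau_0]$.

\begin{lemma}\label{L:smooth}
For every $\alpha$, $\ \|\p^\alpha Q_If\|_\infty\le R_I^d\,C^{|\alpha|+1}(|\alpha|!)^s\,|I|^{-|\alpha|/2}\|f\|_\infty$.
\end{lemma}

\begin{lemma}\label{L:tv}
$\|P_I-Q_I\|\le|I|^m$.
\end{lemma}

\begin{lemma}\label{L:quad}
For $\rho\in(0,1]$ and every integer $\nu\ge1$,
\begin{align}
\|(Q_I-Q_I^\rho)\phi\|_\infty&\le CR_I^d\,\rho^k\|\phi\|_k,\label{quad1}\\
\|(Q_I-Q_I^\rho)Q_{I'}\|&\le C(R_IR_{I'})^d\Big(C\nu^s\rho\max\big(1,\sqrt{|I|/|I'|}\big)\Big)^\nu.\label{quad2}
\end{align}
\end{lemma}

In the proofs, $I=[t,t+\tau]$, $\theta=\sqrt\tau$ and $R=R_I$. Note that $\theta R\to0$ as $\tau\to0$.

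\subsection{Proof of Lemma \ref{L:smooth}}

Fix $j$. For $|v|\le1$, let $\Theta(x,v)=y(1)$, where $y(0)=x$ and
\[
\dot y(u)=\tau V_0(t+\tau u,y)+\sum_{i=1}^dV_i(t+\tau u,y)\big(v^i+\theta\dot\beta^i_j(u)\big).
\]
Then $\Phi_{I,j}(x,g)=\Theta(x,\theta g)$. By Lemma \ref{L:gev}, $\Theta$ has Gevrey constant $C$. The variation of constants formula gives $\p_v\Theta(x,v)=\sigma(t,x)+O(|v|+\theta)$.

Fix $x_0$. For $|z|<1$ and $|g|<3R$, set
\[
\Psi(z,g)=\theta^{-1}\big(\Theta(x_0+\theta z,\theta g)-x_0\big).
\]
The map $\Psi$ has Gevrey constant $C$, and $\p_g\Psi=\sigma(t,x_0)+O(\theta R)$. For $\tau_0$ small, the last term has norm at most $1/(2K)$. By \textbf{(E)} and the convexity of the ball, $\Psi(z,\cdot)$ is then injective and $|(\p_g\Psi)^{-1}|\le2K$. Apply Lemma \ref{L:gev} to $(z,g)\mapsto(z,\Psi(z,g))$. It shows that the inverse $g=H(z,y)$ of $y=\Psi(z,g)$ has Gevrey constant $C$ in $(z,y)$.

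Define
\[
p_j(z,y)=\gamma_I\big(H(z,y)\big)\,|\det\p_yH(z,y)|,
\]
extended by zero. This function is smooth, because $\gamma_I$ is supported in the ball of radius $2R$. For each $z$, its support has measure at most $CR^d$. The function $\gamma_I$ is bounded and has a Gevrey constant independent of $R\ge1$. Hence, by Lemma \ref{L:gev} again,
\begin{equation}\label{kernel}
\int|\p^\alpha_{z,y}p_j(z,y)|\,dy\le R^dC^{|\alpha|+1}(|\alpha|!)^s.
\end{equation}
A change of variables gives
\begin{equation}\label{repr}
Q_If(x_0+\theta z)=\sum_j\lambda_j\int f(x_0+\theta y)\,p_j(z,y)\,dy.
\end{equation}
Differentiating at $z=0$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{L:tv}}

Fix $x$. For $0\le\epsilon\le\theta$, let $Y^\epsilon$ solve on $[0,1]$
\begin{equation}\label{scaled}
dY_u=\epsilon V_0(t+\epsilon^2u,x+\epsilon Y_u)\,du+\sum_{i=1}^dV_i(t+\epsilon^2u,x+\epsilon Y_u)\circ dW^i_u,\qquad Y_0=0.
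\end{equation}
Then $P_If(x)=\E f(x+\theta Y_1^\theta)$. Let $\mathsf p$ be the density of $Y_1^\theta$, and let $\hat{\mathsf p}=\sum_j\lambda_jp_j(0,\cdot)$, with $x_0=x$ in \eqref{repr}. We must show that $\|\mathsf p-\hat{\mathsf p}\|_{L^1}\le\tau^m$.

\smallskip
(i) \emph{Smooth test functions.} We first prove that
\begin{equation}\label{weak}
\Big|\int\psi\,(\mathsf p-\hat{\mathsf p})\Big|\le C\theta^q\|\psi\|_q.
\end{equation}
Let $Y^{\epsilon,j}(g)$ solve \eqref{scaled} with $W_u$ replaced by $ug+\beta_j(u)$, and let $\gamma$ be the standard Gaussian density. Compare
\[
a(\epsilon)=\E\psi(Y_1^\epsilon)\qquad\text{and}\qquad\hat a(\epsilon)=\sum_j\lambda_j\int\psi\big(Y_1^{\epsilon,j}(g)\big)\gamma(g)\,dg.
\]
For $M$ large, $Y^\epsilon$ is $q$ times differentiable in $\epsilon$, and its derivatives have uniformly bounded moments of all orders \cite[Chapter 4]{Kun}. By Gronwall's lemma, the same derivatives of $Y^{\epsilon,j}(g)$ are bounded by $Ce^{C|g|}$. Hence $|a^{(q)}|+|\hat a^{(q)}|\le C\|\psi\|_q$.

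We claim that $a$ and $\hat a$ have the same derivatives of order $l<q$ at $\epsilon=0$. We have $Y_1^0=\sigma(t,x)W_1$. Expand \eqref{scaled} in powers of $\epsilon$. By induction and the shuffle identity, the coefficient of $\epsilon^l$ in $Y^\epsilon$ is a linear combination of iterated integrals of $(u,W_u)$ of length at most $l+1$. So the coefficient of $\epsilon^l$ in $\psi(Y_1^\epsilon)$ is a linear combination of terms
\[
\p^\alpha\psi\big(\sigma(t,x)W_1\big)\,\mathcal I(W),
\]
where $\mathcal I$ is an iterated integral of length at most $2l$. The same combination appears for $Y^{\epsilon,j}(g)$, because Stratonovich integrals obey the ordinary chain rule.

By multilinearity, $\mathcal I(u\mapsto ug+\beta(u))$ is linear in $S(\beta)$, with coefficients that are polynomials in $g$. Now $W_u=uW_1+\beta_u^\circ$ with $\beta^\circ$ independent of $W_1$. So \eqref{bridge} shows that each term contributes equally to $a$ and $\hat a$, which proves the claim.

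Taylor's formula gives $|a(\theta)-\hat a(\theta)|\le C\theta^q\|\psi\|_q$. Replacing $\gamma$ by $\gamma_I$ changes $\hat a(\theta)$ by at most $Ce^{-R^2/4}\|\psi\|_\infty\le C\theta^q\|\psi\|_\infty$. This proves \eqref{weak}.

\smallskip
(ii) \emph{Total variation.} Equation \eqref{scaled} is uniformly elliptic, and the derivatives of its coefficients up to order $M$ are bounded, uniformly in $\theta$. For $M$ large, the Gaussian bounds on the derivatives of the fundamental solution \cite[Chapter 9]{Fr} give $\|\p^\alpha\mathsf p\|_{L^1}\le C$ for $|\alpha|\le q$. By \eqref{kernel}, $\|\p^\alpha\hat{\mathsf p}\|_{L^1}\le CR^d$ for the same $\alpha$.

Let $\zeta$ be smooth and compactly supported, with integral $1$ and vanishing moments of orders $1,\dots,q-1$. Put $\zeta_\eta=\eta^{-d}\zeta(\cdot/\eta)$ for $\eta\le1$. Taylor's formula and \eqref{weak} give
\[
\|(\mathsf p-\hat{\mathsf p})-(\mathsf p-\hat{\mathsf p})*\zeta_\eta\|_{L^1}\le CR^d\eta^q,\qquad
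\|(\mathsf p-\hat{\mathsf p})*\zeta_\eta\|_{L^1}\le C\theta^q\eta^{-q}.
\]
With $\eta=\theta^{1/2}$ we obtain $\|\mathsf p-\hat{\mathsf p}\|_{L^1}\le CR^d\tau^{q/4}=CR^d\tau^{m+1}$. This is at most $\tau^m$ if $\tau_0$ is small. \qed

\subsection{Proof of Lemma \ref{L:quad}}

We apply \eqref{trap} to $F(g)=\gamma_I(g)f(\Theta(x,\theta g))$, for each $j$ and $x$. For $f=\phi$, we have $\|F\|_k\le C\|\phi\|_k$, which gives \eqref{quad1}.

Now let $f=Q_{I'}f_0$ with $\|f_0\|_\infty\le1$, and put $\theta'=\sqrt{|I'|}$. By Lemma \ref{L:smooth}, the function $y\mapsto R_{I'}^{-d}f(\theta'y)$ is bounded by $C$ and has Gevrey constant $C$. Since $\theta'\le1$, the map $v\mapsto\Theta(x,\theta'v)/\theta'$ also has Gevrey constant $C$. Composing the two and setting $v=\theta g/\theta'$, we get
\[
|\p_g^\alpha f(\Theta(x,\theta g))|\le CR_{I'}^d(C\theta/\theta')^{|\alpha|}(|\alpha|!)^s.
\]
By the Leibniz rule,
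\[
\|\p_i^\nu F\|_\infty\le CR_{I'}^d\big(C\max(1,\theta/\theta')\big)^\nu(\nu!)^s.
\]
Together with \eqref{trap} and $\nu!\le\nu^\nu$, this gives \eqref{quad2}. \qed

\section{Proofs of Theorems \ref{T:barrier} and \ref{T:exp} and of Corollary \ref{C:mkv}}\label{S:last}

\subsection{Proof of Theorem \ref{T:barrier}}

Let $D=\lceil\sqrt{\log_2(2n)}\rceil$ and $\epsilon=e^{-5D}$. There are $2^{D^2}\ge2n$ functions of the form
\[
t\mapsto\epsilon\sum_{l=1}^Da_l\cos(\pi lt),\qquad a_l\in\{1,\dots,2^D\}.
\]
Choose $2n$ of them, $h_1,\dots,h_{2n}$. For $a\ne b$ we have $\|h_a-h_b\|_{L^2(0,1)}^2\ge\epsilon^2/2$. For all $a,b$ and $j\ge0$,
\[
|(h_a-h_b)^{(j)}|\le\epsilon D2^D(\pi D)^j\le\epsilon D2^De^{\pi D}j!\le j!.
\]
Let $V^{ab}$ be the system with $V_1=(h_a-h_b)e_1$ and all other fields zero. It satisfies \textbf{(G)} with $s=K=1$.

Put $\xi=2\epsilon^{-1}\sqrt{\log(8n)}$. Apply $\Q$ to $V^{ab}$ with $x=0$ and the test function $y\mapsto e^{\mathrm i\xi y^1}$. The computed and exact values are
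\[
A_{ab}=\sum_{j=1}^n\Lambda_j\,e^{\mathrm i\xi\int h_a\,d\omega_j^1}\,e^{-\mathrm i\xi\int h_b\,d\omega_j^1},\qquad
T_{ab}=\exp\Big(-\frac{\xi^2}2\|h_a-h_b\|_{L^2}^2\Big).
\]
The $2n\times2n$ matrix $A$ has rank at most $n$. So $\mathrm{Id}-A$ acts as the identity on a subspace of dimension at least $n$, and its Frobenius norm is at least $\sqrt n$. On the other hand, $T_{aa}=1$ and $0\le T_{ab}\le1/(8n)$ for $a\neq b$. So the Frobenius norm of $\mathrm{Id}-T$ is at most $1/4$. Therefore, for every realization of $\Q$,
\[
\sum_{a,b}|A_{ab}-T_{ab}|^2\ge(\sqrt n-1/4)^2\ge n/2.
\]
Taking expectations, we find a pair with $\E|A_{ab}-T_{ab}|^2\ge1/(8n)$. For this pair, one of $\xi^{-k}\cos(\xi y^1)$ and $\xi^{-k}\sin(\xi y^1)$ has root mean square error at least $\xi^{-k}/(4\sqrt n)$. Both functions satisfy $\|\phi\|_k\le1$, and $\log\xi\le C\sqrt{\log n}$. \qed

\subsection{Proof of Theorem \ref{T:exp}}\label{SS:exp}

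\textbf{Lower bounds.} We recall the argument of Bakhvalov \cite{Ba}. Let $\mu$ have a density that is bounded below on some cube, and let $n$ nodes be given. Divide the cube into equal subcubes, whose number lies between $2n$ and $2^{d+1}n$. At least half of them have no node in their interior. Place on each of these a rescaled bump of height $cn^{-k/d}$. The sum $\phi$ of the bumps vanishes at the nodes, satisfies $\|\phi\|_k\le1$ if $c$ is small, and has $\langle\mu,\phi\rangle\ge c'n^{-k/d}$.

Applied to $X=B$, this gives $e_n\ge e_n^{\rm ell}\ge c'n^{-k/d}$. Theorem \ref{T:barrier} gives $e_n\ge n^{-1/2-o(1)}$. Theorem \ref{T:tree} gives the upper bound on $e_n^{\rm ell}$.

\medskip
\textbf{The upper bound on $e_n$.} We show that well-chosen sample paths with equal weights suffice. By translation invariance of the classes of $V$ and $\phi$, we may take $x=0$.

We treat time as a state variable and extend the fields to $t\in\R$ by a fixed linear extension operator. Let $\mathbf B$ be the Stratonovich rough path over $(t,B_t)$, and use the $5/2$-variation topology. We need two facts from \cite[Chapters 10 and 13]{FV}.
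\begin{enumerate}[(a)]
\item The homogeneous norm of $\mathbf B$ has Gaussian tails, and $\mathbf B$ is almost surely the limit of its dyadic piecewise linear interpolations.
\item For rough paths of norm at most $r$, with $r\ge1$, and fields bounded in $C^3$, the solution stays within $Cr^{5/2}$ of its starting point. It is Lipschitz in the rough path, and in the fields for the $C^2$ norm, with constant $\exp(Cr^{5/2})$.
\end{enumerate}
Take $r=\log n$, and let $\mathcal A$ be the set of rough paths of norm at most $r$. For $n$ large, $\mathbb P(\mathbf B\notin\mathcal A)\le n^{-2}$. On $\mathcal A$, all solutions stay in a ball of radius $Cr^{5/2}$. By a cutoff, only the values of the fields on a ball $U$ of radius larger by one matter in (b).

The fields satisfying \textbf{(G)} admit a net $\mathcal N$ of radius $e^{-r^3}$ in $C^2([0,1]\times U)$ with $\log\#\mathcal N\le r^C$. To see this, cut $[0,1]\times U$ into cubes of side $cr^{-3s}$. On each cube, round the Taylor coefficients up to degree $\lceil2r^3\rceil$ to $r^C$ digits. Then keep one field for each list of rounded coefficients that occurs. By (b), for $n$ large, replacing $V$ by a nearest element of $\mathcal N$ moves $X_1$ by at most $1/n$ on $\mathcal A$.

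Let $\mathbf B_1,\dots,\mathbf B_n$ be independent copies of $\mathbf B$. For $V\in\mathcal N$, set
\[
Z_V=\sup_{\|\phi\|_k\le1}\Big|\frac1n\sum_{j=1}^n\phi\big(X_1(\mathbf B_j)\big)\mathbf 1_{\mathcal A}(\mathbf B_j)-\E\big[\phi(X_1)\mathbf 1_{\mathcal A}(\mathbf B)\big]\Big|.
\]
The $\eta$-entropy of the test functions, for the supremum norm on $U$, is at most $r^C\eta^{-d/k}$ \cite[Section 2.7]{VW}. Dudley's entropy bound then gives $\E Z_V\le r^Cn^{-\min(k/d,1/2)}$. The bounded differences inequality gives $\mathbb P(Z_V>\E Z_V+u)\le e^{-nu^2/2}$.

By a union bound, with positive probability all the $\mathbf B_j$ lie in $\mathcal A$ and
\[
\max_{V\in\mathcal N}Z_V\le r^Cn^{-\min(k/d,1/2)}.
\]
For such a sample, the error is at most $r^Cn^{-\min(k/d,1/2)}+C/n$, uniformly in $V$ and $\phi$. By (a) and (b), replacing each $\mathbf B_j$ by a fine enough piecewise linear interpolation adds at most $1/n$. \qed

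\subsection{Proof of Corollary \ref{C:mkv}}

For a continuous function $w$, let $X^w$ solve \eqref{SDE} with fields $V_i(t,\cdot,w(t))$, and set $\Gamma w(t)=\E\varphi(X^w_t)$. The usual stability estimate reads
\begin{equation}\label{stab}
\E|X_t^w-X_t^{w'}|^2\le C\int_0^t|w(u)-w'(u)|^2\,du.
\end{equation}
So $\Gamma$ is a contraction of ratio $1/2$ for a norm $\sup_te^{-at}|w(t)|$ with $a$ large. Its fixed point $w^*$ gives the solution of \eqref{MKV}. Repeated use of It\^o's formula gives nondecreasing functions $F_l$ such that
\begin{equation}\label{gain}
\|\Gamma w\|_0\le\|\varphi\|_0,\qquad\|\Gamma w\|_{l+1}\le F_l(\|w\|_l).
\end{equation}
The operator $\Pi_L$ is local and reproduces polynomials of degree $M$. Hence, for $l\le M$ and with $C_M$ independent of $L$,
\begin{equation}\label{interp}
\|\Pi_Ly\|_l\le C_ML^l\max_i|y_i|,\qquad\|\Pi_Lf\|_l\le C_M\|f\|_l,\qquad\|\Pi_Lf-f\|_0\le C_ML^{-M}\|f\|_M.
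\end{equation}

Theorem \ref{T:tree} holds on $[0,t]$ with the same constant for all $t\le1$. Indeed, $(X_{tu}-x)/\sqrt t$ solves an equation that satisfies \textbf{(G$_M$)} and \textbf{(E)} with the same $K$. The rescaled test function has no larger norm.

Fix an integer $r\ge k/d$. In Step 2 of Algorithm \ref{A2}, use the formulas of Theorem \ref{T:tree} with $(4r+1)d$ in place of $k$ and $1$ in place of $\delta$. Their exponent is $4r$. Take $M\ge4r$ so large that the theorem applies both to these parameters and to $(k,\delta)$. Use $\lceil L^{M/(2r)}\rceil$ paths for each value $y_i$.

Define $K_0=C_M(\|\varphi\|_0+1)$ and $K_{l+1}=C_M(F_l(K_l)+1)$. We show by induction on $j$ that, for $L$ large,
\begin{equation}\label{ind}
\|\hw^j\|_l\le K_l\qquad\text{for all }l\le M.
\end{equation}
This holds for $j=0$. If it holds for $j$, the fields $V_i(t,\cdot,\hw^j(t))$ satisfy \textbf{(G$_M$)} and \textbf{(E)} with a constant independent of $j$ and $L$. Theorem \ref{T:tree} then gives
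\[
|y_i-\Gamma\hw^j(i/L)|\le CL^{-2M}\le L^{-M}
\]
for $L$ large. Now \eqref{gain} and \eqref{interp} give \eqref{ind} for $j+1$. They also give $\|\hw^{j+1}-\Gamma\hw^j\|_0\le CL^{-M}$.

By the contraction property, $\|\hw^j-w^*\|_0\le C(2^{-j}+L^{-M})$. The last iterate $\hw$ is therefore within $CL^{-M}$ of $w^*$. The number of ODEs solved so far is
\[
L\,\lceil M\log_2L\rceil\,\lceil L^{M/(2r)}\rceil\le L^{M/r}
\]
for $L$ large. Choosing $L=\lfloor(n/2)^{r/M}\rfloor$, we get $\|\hw-w^*\|_0\le Cn^{-r}$ with at most $n/2$ ODEs.

In Step 3, use the formula of Theorem \ref{T:tree} for $(k,\delta)$ with $\lfloor n/2\rfloor$ paths. By \eqref{ind}, it approximates $\E\phi(X_1^{\hw})$ within $Cn^{-k/d+\delta}\|\phi\|_k$. By \eqref{stab}, this expectation is within $Cn^{-r}\|\phi\|_1$ of $\langle\mu,\phi\rangle$. This proves the upper bound.

Finally, by \textbf{(E)} the law $\mu$ has a continuous density, which is bounded below on some cube. The lower bound follows from the bump argument of Section \ref{SS:exp}. \qed

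\begin{thebibliography}{CDRST}

\bibitem[AB]{AB} A.~Alfonsi and V.~Bally, \emph{A generic construction for high order approximation schemes of semigroups using random grids}, Numer. Math. 148 (2021).

\bibitem[Ba]{Ba} N.~S.~Bakhvalov, \emph{On the approximate calculation of multiple integrals} (1959), English translation in J. Complexity 31 (2015).

\bibitem[BCP]{BCP} V.~Bally, L.~Caramellino and G.~Poly, \emph{Regularization lemmas and convergence in total variation}, Electron. J. Probab. 25 (2020).

\bibitem[CDMR]{CDMR} J.~Creutzig, S.~Dereich, T.~M\"uller-Gronbach and K.~Ritter, \emph{Infinite-dimensional quadrature and approximation of distributions}, Found. Comput. Math. 9 (2009).

\bibitem[CDRST]{CDRST} G.~Cohen, D.~Doron, O.~Renard, O.~Sberlo and A.~Ta-Shma, \emph{Error reduction for weighted PRGs against read once branching programs}, Computational Complexity Conference, 2021.

\bibitem[CG]{CG} P.~E.~Chaudru de Raynal and C.~A.~Garcia Trillos, \emph{A cubature based algorithm to solve decoupled McKean-Vlasov forward-backward stochastic differential equations}, Stochastic Process. Appl. 125 (2015), 2206--2255.

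\bibitem[ChG]{ChG} J.-F.~Chassagneux and C.~A.~Garcia Trillos, \emph{Cubature method to solve BSDEs: error expansion and complexity control}, Math. Comp. 89 (2020).

\bibitem[CL]{CL} D.~Crisan and T.~Lyons, \emph{Minimal entropy approximations and optimal algorithms}, Monte Carlo Methods Appl. 8 (2002).

\bibitem[CM]{CM} D.~Crisan and E.~McMurray, \emph{Cubature on Wiener space for McKean-Vlasov SDEs with smooth scalar interaction}, Ann. Appl. Probab. 29 (2019).

\bibitem[Fr]{Fr} A.~Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem[FV]{FV} P.~Friz and N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem[Ko1]{Ko1} H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A 55 (1979).

\bibitem[Ko2]{Ko2} H.~Komatsu, \emph{Ultradifferentiability of solutions of ordinary differential equations}, Proc. Japan Acad. Ser. A 56 (1980).

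\bibitem[Kun]{Kun} H.~Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem[Kus]{Ku} S.~Kusuoka, \emph{Approximation of expectation of diffusion process and mathematical finance}, Adv. Stud. Pure Math. 31 (2001).

\bibitem[KZS]{KZS} V.~Krishnamurthy, Y.~Zhang and L.~Snow, \emph{Stochastic dynamics of generative AI: from autoregressive models to interacting LLM networks and neural SDEs}, arXiv:2611.07065, Appendix B.

\bibitem[LL]{LL} C.~Litterer and T.~Lyons, \emph{High order recombination and an application to cubature on Wiener space}, Ann. Appl. Probab. 22 (2012).

\bibitem[LV]{LV} T.~Lyons and N.~Victoir, \emph{Cubature on Wiener space}, Proc. R. Soc. Lond. A 460 (2004).

\bibitem[MRY]{MRY} T.~M\"uller-Gronbach, K.~Ritter and L.~Yaroslavtseva, \emph{On the complexity of computing quadrature formulas for marginal distributions of SDEs}, J. Complexity 31 (2015).

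\bibitem[PR]{PR} K.~Petras and K.~Ritter, \emph{On the complexity of parabolic initial-value problems with variable drift}, J. Complexity 22 (2006).

\bibitem[PV]{PV} E.~Pyne and S.~Vadhan, \emph{Pseudodistributions that beat all pseudorandom generators}, Computational Complexity Conference, 2021.

\bibitem[PWW]{PWW} L.~Plaskota, G.~W.~Wasilkowski and H.~Wo\'zniakowski, \emph{A new algorithm and worst case complexity for Feynman-Kac path integration}, J. Comput. Phys. 164 (2000).

\bibitem[VW]{VW} A.~van der Vaart and J.~Wellner, \emph{Weak convergence and empirical processes}, Springer, 1996.

\bibitem[Vy]{Vy} J.~Vyb\'iral, \emph{A variant of Schur's product theorem and its applications}, Adv. Math. 368 (2020).

\bibitem[We]{We} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974).

\end{thebibliography}

\end{document}
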